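\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Genus one fibrations on resolutions]{Genus one Lefschetz fibrations on resolutions of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By cutting the link of a normal surface singularity along convex tori, we find a genus one Lefschetz fibration on its minimal resolution which induces the canonical contact structure. This determines, for every singularity, the smallest genus of such a fibration.
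\end{abstract}

\maketitle

\section{Introduction}

Every compact Stein surface is the total space of a positive allowable Lefschetz fibration over the disk, and conversely \cite{LP,AO}. (All Lefschetz fibrations in this paper are of this kind.) The general constructions produce fibers of large genus, whereas fibrations of small genus carry much more information. In genus zero they govern all the Stein fillings of the boundary \cite{Wendl}, and in genus one they embed the total space in a blown-up elliptic surface. The least genus of a fibration inducing a given contact structure is at least the support genus. A supporting open book does not by itself give a fibration, however: its monodromy can fail to be a product of right-handed twists even when the contact structure is Stein fillable \cite{Wand,BEV}, and even in genus one \cite{BW}.

The link $Y$ of a normal complex surface singularity has a canonical contact structure $\xi$, for which the minimal resolution gives a Stein filling \cite{BdO}. Gay and Mark \cite{GM} constructed Lefschetz fibrations on resolutions in which the self-intersection of each exceptional curve is at most minus its valency. Their genus is the sum of the genera of the curves plus the number of independent cycles in the graph. For quotient singularities, Choi and Park \cite{CP} found fibrations of genus at most one. Ghiggini, Golla and Plamenevskaya \cite{GGP} proved that $\xi$ is planar exactly when the singularity is rational with reduced fundamental cycle. For related constructions on plumbings, cotangent bundles and mirrors of log Calabi--Yau surfaces, see \cite{EO,Oz,HK}.

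Genus one open books have recently proved to be more common than expected. Orbegozo Rodriguez and Stenhede \cite{OS} showed that they are preserved by connected sum. They have been constructed for Boothby--Wang structures and some other contact structures on Seifert manifolds \cite{Seif}; see also \cite{Torus} for positive torus knots. (The last paper cites a preprint, which we have not seen, announcing support genus at most one for all Legendrian links in all contact $3$-manifolds.) In the present paper we require the monodromy to be positive, and we prescribe the total space. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a compact regular neighborhood of the exceptional curve in the minimal resolution of a normal complex surface singularity, and let $(Y,\xi)$ be the link with its canonical contact structure. Then $X$ admits a Lefschetz fibration such that
\begin{itemize}
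\item the regular fiber has genus one, and
\item the open book on the boundary supports a contact structure contactomorphic to $\xi$.
\end{itemize}
In particular, every Milnor fillable contact $3$-manifold has a genus one open book whose monodromy is a product of right-handed Dehn twists.
\end{thm}

\begin{rem}
The exceptional curves may have any genera and any singularities, and their dual graph may contain cycles. The complexity of the singularity goes into the number of boundary components of the fiber, which we do not try to minimize. We identify the total space up to diffeomorphism, and do not compare its Stein structure with that of \cite{BdO}.
\end{rem}

\begin{cor}\label{cor:genus}
The smallest genus of a Lefschetz fibration on $X$ inducing $\xi$ is zero if the singularity is rational with reduced fundamental cycle, and is one in all other cases.
\end{cor}

The paper has the following plan. Section~\ref{sec:back} sets up the contact manifolds with torus boundary which serve as building blocks, and Section~\ref{sec:words} reviews their description by curves on a surface. In Section~\ref{sec:glue} we show that genus one descriptions survive gluing. In Section~\ref{sec:can} we cut $(Y,\xi)$ into blocks and prove Theorem~\ref{thm:main}. A lemma about curves on a punctured torus is deferred to the Appendix.

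\section{Background}\label{sec:back}

Contact structures are positive and cooriented. We use convex surface theory as in \cite{Gi,Ho}. Manifolds with convex boundary are considered up to contactomorphism and modification of the characteristic foliation on the boundary.

A convex torus is \emph{standard} if its dividing set consists of two essential curves. A slope on it is \emph{admissible} if it meets each of these curves once. A \emph{layer} is a vertically invariant neighborhood $T\times[0,1]$ of a standard torus. We need the following facts from \cite{Gi2,Ho}.
\begin{itemize}
\item[(T1)] Consider a tight solid torus with standard boundary. If its meridian is admissible, it is a standard neighborhood of a Legendrian knot. If its meridian meets each dividing curve twice, it is contactomorphic to the exterior of the Legendrian unknot with $tb=-2$.
\item[(T2)] A thickened torus all of whose levels are standard, with the same dividing curves, is a layer. In a layer, every convex torus parallel to the boundary has the dividing slope of the boundary. If such a torus is standard, it cuts the layer into two layers.
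\end{itemize}

\begin{defn}
A \emph{block} is a compact connected contact $3$-manifold whose boundary is a (possibly empty) union of standard tori, each marked with an admissible slope. We glue blocks only by maps which match the dividing sets and the marked slopes.
\end{defn}

By (T1), a block is the exterior of a Legendrian link in a closed contact manifold, marked with its meridians. We will use three kinds.
\begin{itemize}
\item \emph{Solid tori.} $V_0$ is a standard neighborhood of a Legendrian knot, marked with its own meridian. $V_1$ and $V_2$ are the exteriors of the unknots with $tb=-1$ and $tb=-2$ in the tight $S^3$, marked with the meridians of these unknots.
\item \emph{Cable blocks.} Take a layer, mark both ends with the same admissible slope $m$, and remove a standard neighborhood of a Legendrian ruling curve $R$ on the middle torus. The new boundary is marked with the meridian of $R$. The slope of $R$ is any slope other than the dividing slope.
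\item \emph{The pants block.} This is the bundle of cooriented lines $S(T^*P)$ over a pair of pants $P$, marked with the fiber.
\end{itemize}

A contact structure tangent to the fibers of a circle bundle over a surface $P$ is pulled back from $S(T^*P)$ by a fiberwise covering; see \cite{Gi3}. The torus over an embedded curve in $P$ is convex, and is divided by the points at which the contact line is normal to the curve. If $P$ is an annulus, the covering is a product, so the contact structure is vertically invariant and the fibers are ruling curves. In particular, the pants block is the cable block in which $R$ has slope $m$, except for the marking of the third torus.

Now let $C\subset X$ be the reduced exceptional curve. Blow up over the singular points of $C$ until the total transform has normal crossings and the strict transforms of the components of $C$ are smooth and pairwise disjoint. Call these strict transforms \emph{old}, and the other curves \emph{new}. Denote all the curves by $E_v$ and their genera by $g_v$. Sums over $w\sim v$ run over the intersection points of $E_v$ with the other curves $E_w$, which we call \emph{nodes}.

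If $\pi$ is the blow-down to $X$, write the canonical class upstairs as
\[
\pi^*K_X+\sum_v(n_v-1)E_v .
\]
Thus $n_v=1$ for old curves and $n_v\geq2$ for new ones. Put $d_v=\pi^*K_X\cdot E_v$. This vanishes for new curves, and is non-negative for old ones because the resolution $X$ is minimal. The adjunction formula reads
\begin{equation}\label{eq:adj}
2g_v-2-n_vE_v^2=d_v+\sum_{w\sim v}(n_w-1).
\end{equation}

The link $Y$ is the union of circle bundles $Y_v$ over the punctured curves $E_v$, joined by thickened tori which we call \emph{necks}. We recognize $\xi$ by the following result.

\begin{thm}[{\cite[Theorem 3.9 and Section 4]{CNP}}]\label{thm:cnp}
Suppose that $z_v$ are positive integers for which all the numbers $b_v=-z_vE_v^2-\sum_{w\sim v}z_w$ are sufficiently large. Consider an open book on $Y$ whose binding consists of $b_v$ positively oriented fibers in each $Y_v$, and whose pages are positively transverse to the remaining fibers. Then it supports a contact structure contactomorphic to $\xi$. \qed
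\end{thm}

\section{Review of Lefschetz fibrations}\label{sec:words}

Let $\Sigma$ be a compact oriented surface with boundary, and let $H(\Sigma)=\Sigma\times[0,1]$ be the product contact handlebody. The boundary of the Stein domain $\Sigma\times D^2$ is the open book with page $\Sigma$ and trivial monodromy. It is the union of two copies of $H(\Sigma)$. If $A$ is an annulus, $H(A)$ is a standard neighborhood of its Legendrian core.

\begin{defn}
A \emph{word} on a connected surface $\Sigma$ is a finite sequence of homologically non-trivial simple closed curves, its \emph{letters}. Each letter is declared either \emph{twisted} or \emph{marked}, and marked letters must be non-separating. A \emph{genus one word} is a word on a surface of genus one.
\end{defn}

Place the letters on successive pages of $\partial(\Sigma\times D^2)$ and Legendrian realize them, so that the contact framings are the page framings. Attach Weinstein handles along the twisted letters. The resulting \emph{total space} $W$ has a Lefschetz fibration with fiber $\Sigma$, whose open book supports the contact structure on $\partial W$. The marked letters form a Legendrian link $\Lambda\subset\partial W$, and we say that the word \emph{presents} the block given by the exterior of $\Lambda$.

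The following standard moves preserve $W$, the contact structure and $\Lambda$; see for example \cite{AO,Av}.
\begin{itemize}
\item[(M1)] Permute the word cyclically.
\item[(M2)] If two consecutive letters are disjoint, and every component of their complement meets $\partial\Sigma$, put them on the same page or interchange them.
\item[(M3)] If $c$ is twisted, replace consecutive letters $(v,c)$ by $(c,\tau_c^{\eta}(v))$, or conversely. Here $\tau_c$ is the right-handed Dehn twist, and $\eta=\pm1$ is fixed by the ordering convention.
\item[(M4)] Attach a $1$-handle to $\Sigma$, and insert anywhere in the word a twisted letter which runs once over it.
\end{itemize}

\begin{exas}\label{ex:basic}
Let $a,b$ be curves meeting once on a torus with one hole. We underline the marked letters.
\begin{itemize}
\item The word $(b,\underline a)$ presents $V_0$. The word $(b,\underline a,\underline a)$ presents a layer whose ends have the same marking. Both come from words on an annulus by (M4), and have total space $S^1\times D^3$.
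\item The word $(b,a,\underline a)$ presents $V_1$, with total space $D^4$.
\item On a pair of pants, let $a_1,a_2,h$ be parallel to the three boundary components. The word with twisted letters $a_1,h$ has total space $D^4$, and $a_2$ is an unknot with page framing $-2$. Apply (M4) with a handle joining the boundary components parallel to $a_1$ and $a_2$. Then $a_2$ becomes non-separating, and marking it gives a genus one word for $V_2$.
\end{itemize}
\end{exas}

The next lemma is proved in the Appendix.

\begin{lem}\label{lem:align}
Let $v$ and $w$ be two oriented marked letters of a genus one word. Using the above moves, and keeping the genus equal to one, we can arrange that
\begin{itemize}
\item $v$ and $w$ are disjoint and lie on the same page,
\item each of the two regions between them contains a boundary component, and
\item $v$ and $w$ are homologous in the capped-off torus.
\end{itemize}
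\end{lem}

\section{The gluing construction}\label{sec:glue}

\subsection{Gluing words}

Letters which occur at different places in a word lie on different pages. Two words can therefore use the same genus, one after the other. This is the principle behind the next proposition; compare the result on connected sums in \cite{OS}.

\begin{prop}\label{prop:glue}
Suppose that the blocks $M_1$ and $M_2$ are presented by genus one words with total spaces $W_1$ and $W_2$. Let $M$ be obtained by gluing $k$ boundary tori of $M_1$ to $k$ boundary tori of $M_2$, where $k\in\{1,2\}$. Then $M$ is presented by a genus one word. Its total space is obtained by gluing $W_1$ to $W_2$ along the $k$ solid tori which fill these boundary components.
\end{prop}

\begin{proof}
Let the words be written on $\Sigma_1$ and $\Sigma_2$, and let $v_i$ and $w_i$ ($1\leq i\leq k$) be the marked letters to be glued. A gluing map is determined up to isotopy by the way it matches the orientations of the contact longitudes. Orient $v_i$ and $w_i$ so that their longitudes correspond.

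If $k=2$, apply Lemma~\ref{lem:align} to both words. By (M1) we may assume that the $v_i$ lie on the last page of the first word and the $w_i$ on the first page of the second. Let $A\subset\Sigma_1$ be the union of annular neighborhoods of the $v_i$. Identify it with a neighborhood of the $w_i$ in $\Sigma_2$, preserving the orientations of the surfaces and of the curves.

In either surface the complement of $A$ consists of $k$ annuli with holes, each having at least one hole. These regions correspond under the identification. A region of $\Sigma_2$ with $h$ holes is obtained by attaching to $A$ one band which crosses the region and $h-1$ bands with adjacent feet. We copy these bands into the corresponding region of $\Sigma_1$ as follows.
\begin{itemize}
\item Lead the crossing band to a hole, carry it across the hole on a new $1$-handle, and continue to the other side of the region.
\item For each remaining band, lead two parallel strips from $A$ to a hole, and join them by a new $1$-handle with adjacent feet.
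\end{itemize}
Each new handle divides a boundary component in two. So we obtain a surface $\Sigma'\supset\Sigma_1$ of genus one, and a subsurface $B\cong\Sigma_2$ containing $A$. Every band of $B$ runs once over its own handle and misses the other handles.

Consider the word on $\Sigma'$ consisting of the first word without the $v_i$, followed by the second word, drawn on $B$, without the $w_i$. The maps $H_1(\Sigma_1)\to H_1(\Sigma')$ and $H_1(B)\to H_1(\Sigma')$ are injective and preserve intersection numbers, so this is again a word. We claim that it presents $M$.

Let $Y_1=\partial W_1$, and let $Y'$ be the contact manifold defined by the twisted letters of the first word regarded on $\Sigma'$. The pages after those letters contain $H(A)\subset Y_1$ and $H(B)\subset Y'$. The cocore of a new handle misses all the letters of the first word, so it sweeps out a convex sphere in $Y'$. This sphere meets $H(B)$ in the cocore disk of the corresponding band. The rest of the sphere is a disk in $Y'-H(B)$ whose boundary crosses the dividing set twice.

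Cutting $Y'-H(B)$ along these disks gives $Y_1-H(A)$. Indeed, cutting along the spheres removes the new handles from the page, and what is left of each band retracts into $A$. Thus $Y'-H(B)$ is obtained from $Y_1-H(A)$ by attaching one contact $1$-handle for each band, at the two points of the dividing set $\partial A$ where that band has its feet. Write $Z$ for the union of these contact $1$-handles and $H(B)$. Then
\[
Y'=(Y_1-H(A))\cup Z .
\]
In $\partial(B\times D^2)$ the complement of $H(B)$ is a second copy of $H(B)$. It is obtained from a copy of $H(A)$ by attaching contact $1$-handles at the same points. Hence
\[
\partial(B\times D^2)=H(A)\cup Z,
\]
where $H(A)$ is now a standard neighborhood of the $w_i$.

The remaining letters of the second word lie in $H(B)\subset Z$. Performing their surgeries turns $Z$ into the exterior of the $w_i$ in $\partial W_2$. This exterior is glued to $Y_1-H(A)$ by a map which matches the meridians and the oriented longitudes, proving the claim.

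Finally, slide the feet of the new $4$-dimensional $1$-handles along the bands into $H(A)\subset\partial W_1$. The new total space is then $W_1$ with $1$- and $2$-handles attached inside $H(A)$. Attaching the same handles to the top of $H(A)\times[0,1]\cong A\times D^2$ gives $W_2$. This is the stated description of the total space.
\end{proof}

\begin{cor}\label{cor:glue}
Suppose that a block $M$ is obtained by gluing finitely many blocks which are presented by genus one words. Then $M$ is presented by a genus one word, whose total space is the union of their total spaces along the filling solid tori.
\end{cor}

\begin{proof}
Choose a spanning tree for the gluing pattern, and apply Proposition~\ref{prop:glue} with $k=1$ along its edges. Each remaining gluing identifies two boundary tori of a connected block. It can be effected by attaching a layer along both of its ends, so we apply the proposition with $k=2$ and Examples~\ref{ex:basic}. The total space of the layer is the product of a solid torus and an interval, attached along its two ends. Attaching it amounts to identifying the two filling solid tori.
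\end{proof}

\subsection{Words for the remaining blocks}

\begin{lem}\label{lem:cable}
Every cable block is presented by a genus one word with total space $S^1\times D^3$. The two ends of the layer correspond to parallel copies of $S^1\times\{\mathrm{pt}\}$.
\end{lem}

\begin{proof}
Let $\ell$ be the dividing slope. Write the ruling slope as $p\ell+qm$ with $q\geq1$. Let $A$ be an annulus with core $a$. Attach $q$ bands to $A$ to get a torus with $q$ holes, which contains disjoint curves $b_1,\dots,b_q$, each crossing $A$ once and running over one band. Smooth all the intersections of $|p|$ parallel copies of $a$ with $b_1\cup\dots\cup b_q$ in the same way. This gives a non-separating simple closed curve $R$. We will choose between the two smoothings below. Consider the word
\[
(b_1,\dots,b_q,\underline a,\underline R,\underline a).
\]
Without $R$, it is obtained from two copies of the core of $A$ by (M4). So the total space is $S^1\times D^3$, and the exterior of the two copies of $a$ is a layer whose ends are marked with the same slope. We identify its dividing and marked slopes with $\ell$ and $m$.

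Put the $b_j$ at level $t_0$ and $R$ at level $t_1$. Let $T$ be the boundary of $A\times[t_0,t_1]$, which contains the first copy of $a$ and misses the second. Slide $R$ over the $2$-handle of each $b_j$, along the vertical band $(b_j-A)\times[t_0,t_1]$, and then cancel the pairs of handles. Each slide replaces an arc of $R$ outside $A$ by a path which goes down one side of $T$, across the bottom, and up the other side.

Thus $R$ is a curve on $T$, obtained by smoothing $|p|$ longitudes and $q$ meridians. For one of the two smoothings its slope is $p\ell+qm$. The page framing extends over each vertical band as the normal direction of that band, and along the new path this direction is tangent to $T$. Each $2$-handle has framing $-1$ relative to the page. Therefore the contact framing of $R$ is $-q$ relative to $T$.

Make $T$ convex relative to $R$. Then $R$ meets the dividing set in $2q$ points. By (T2) the dividing curves have slope $\ell$, so each of them meets $R$ at least $q$ times. Hence $T$ is standard and $R$ meets its dividing set minimally. By Giroux flexibility we can take $R$ to be a ruling curve. By (T2), the two sides of $T$ are layers, so the word presents the required block.
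\end{proof}

\begin{lem}\label{lem:pants}
The pants block is presented by a genus one word with total space $\natural^2(S^1\times D^3)$.
\end{lem}

\begin{proof}
For $(p,q)=(0,1)$, the word of Lemma~\ref{lem:cable} is $(b,\underline a,\underline b,\underline a)$. By (M3) it is equivalent to $(\underline c,b,\underline b,\underline a)$, where $c$ is a smoothing of $a\cup b$.

The two copies of $b$ lie in a common handlebody $H(A')$, with $A'$ an annular neighborhood of $b$. Surgery on the twisted copy reglues $H(A')$ along a page by a Dehn twist. The result is again a standard neighborhood of the marked copy. So deleting the twisted letter leaves the exterior unchanged, and alters only the marking of the torus around $\underline b$.

It follows that $(\underline c,\underline b,\underline a)$ presents $S(T^*P)$, with two tori marked by the fiber. Its total space is $\natural^2(S^1\times D^3)$. After two boundary components of $P\times S^1$ have been filled along the fiber, only the fiber slope on the third gives a manifold with $b_1=2$. So the third marking is also the fiber.
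\end{proof}

\section{The canonical contact structure}\label{sec:can}

The structure $\xi$ is usually described as transverse to the fibers of the $Y_v$. We first deform it until it is almost tangent to them, except near $d_v$ fibers in each $Y_v$.

\subsection{A model for $\xi$}

The form $\lambda$ below is a flat version of the contact form of Gay and Stipsicz \cite{GS}. The form $\mu$ is the real part of a primitive of a plumbed holomorphic $2$-form, of the kind used by Popescu-Pampu \cite{PP}. For minimal plumbing trees of spheres, a Legendrian description of $\xi$ was given by Bhupal and Ozbagci \cite{BO}.

Choose $z_v$ as in Theorem~\ref{thm:cnp}, with $n_vz_w/z_v\notin\Z$ whenever $w\sim v$. A large multiple of a generic rational vector in the open cone where all $b_v>0$ will do.

Fix $d_v$ distinct points in a disk $\Delta_v\subset E_v$ away from the nodes. By \eqref{eq:adj} and the divisibility of $\mathrm{Pic}^0$, there is a holomorphic line bundle $L_v$ of degree $E_v^2$ and a section $\phi_v$ of $K_{E_v}\otimes L_v^{-n_v}$ whose zeros are as follows: they are simple at these $d_v$ points, and have order $n_w-1$ at each node with $E_w$.

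Choose a $2$-form $F_v\geq0$ of total mass $2\pi b_v/z_v$, positive on $\Delta_v$ and zero near the nodes. Since
\[
-E_v^2=\frac{b_v}{z_v}+\sum_{w\sim v}\frac{z_w}{z_v},
\]
the Poisson equation gives a hermitian metric on $L_v$, away from the nodes, with two properties:
\begin{itemize}
\item the connection form $A_v$ on the unit circle bundle satisfies $dA_v=F_v$;
\item near a node with $E_w$ the norm is $|x|^{z_w/z_v}|y|$, for a local coordinate $x$ and a holomorphic fiber coordinate $y$.
\end{itemize}
Take $Y_v$ to be this unit circle bundle. The section $\phi_v$ defines a horizontal complex $1$-form $\beta_v=y^{n_v}\phi_v$ on it. As $\phi_v$ is holomorphic, $d\beta_v=in_vA_v\wedge\beta_v$. Putting $\lambda=z_vA_v$ and $\mu=\Re\beta_v$, we get
\begin{equation}\label{eq:forms}
\mu\wedge d\mu=n_vA_v\wedge\Re\beta_v\wedge\Im\beta_v,
\qquad
\lambda\wedge d\mu=\mu\wedge d\lambda=0 .
\end{equation}
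So $\mu$ is a positive contact form away from the zeros of $\phi_v$, and its kernel is tangent to the fibers.

We next extend these forms over the necks. At a node, replacing $(x,y)$ by $(xe^{g(x)},ye^{-(z_w/z_v)g(x)})$ preserves the formula for the norm and the multivalued function $\upsilon=yx^{z_w/z_v}$. Put $c'=n_w-n_vz_w/z_v$. Since $c'\notin\Z$, we can write $\beta_v=\upsilon^{n_v}d(x^{c'}U(x))$ with $U$ a holomorphic unit. So $g$ can be chosen to make $\beta_v$ any prescribed non-zero multiple of $x^{n_w}y^{n_v}\,dx/x$. The same applies to $E_w$, with the roles of $x$ and $y$ exchanged.

The ends of $Y_v$ and $Y_w$ are thereby identified with subsets $\{r\leq r_v\}$ and $\{r\geq r_w\}$ of
\[
\{|x|^{z_w}|y|^{z_v}=1\}\subset(\C^*)^2,
\qquad x=e^{z_vr+i\theta_1},\quad y=e^{-z_wr+i\theta_2}.
\]
Here $\lambda=z_w\,d\theta_1+z_v\,d\theta_2$ on both, and we normalize so that
\[
\beta_v=-\frac{G}{n_v}\frac{dx}{x},\qquad
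\beta_w=\frac{G}{n_w}\frac{dy}{y},\qquad
G=x^{n_w}y^{n_v}=e^{cr+i\Theta},
\]
where $c=n_wz_v-n_vz_w\neq0$ and $\Theta=n_w\theta_1+n_v\theta_2$.

Multiplying every $\phi_v$ by $e^{-Mn_v/z_v}$ changes $r_v$ by $-Mn_v/(cz_v)$ and $r_w$ by $-Mn_w/(cz_w)$. It therefore increases $r_v-r_w$ by $M/(z_vz_w)$. So we may take $r_v-r_w$ as large as we like, at all the nodes simultaneously. Truncate the ends and use $\{r_w\leq r\leq r_v\}$ as the neck. The closed manifold obtained in this way is the plumbed manifold $Y$.

Observe that $\beta_w-\beta_v=dG/(n_vn_w)$. On the neck set
\[
\mu=\Re\Bigl(\beta_v+\frac{d(\chi G)}{n_vn_w}\Bigr),
\]
where $\chi(r)\in[0,1]$ is $0$ near $r_v$ and $1$ near $r_w$. Then $d\mu=\Re d\beta_v=\Re d\beta_w$, so $\lambda\wedge d\mu=\mu\wedge d\lambda=0$ here too. Moreover
\[
\mu\wedge d\mu=(1-\chi)\Re\beta_v\wedge d\mu+\chi\Re\beta_w\wedge d\mu+O(|\chi'|\,|G|^2),
\]
with a constant independent of $M$. By \eqref{eq:forms}, the first two terms add up to at least a fixed positive multiple of $|G|^2\,dr\wedge d\theta_1\wedge d\theta_2$. For large $M$ we can make $\chi'$ small, and then $\mu$ is a contact form on the neck.

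On a torus of constant $r$, the form $\mu$ restricts to
\[
|G|\sin\Theta\,\Bigl(\frac{1-\chi}{n_v}\,d\theta_1-\frac{\chi}{n_w}\,d\theta_2\Bigr).
\]
The form in parentheses is never proportional to $d\Theta$. Hence
\begin{equation}\label{eq:neck}
\text{every level torus of a neck is convex, divided by }\{\cos\Theta=0\}.
\end{equation}

\begin{prop}\label{prop:model}
For every $t>0$, the kernel of $t\lambda+\mu$ is a contact structure contactomorphic to $\xi$.
\end{prop}

\begin{proof}
We have
\[
(t\lambda+\mu)\wedge d(t\lambda+\mu)=t^2\lambda\wedge d\lambda+\mu\wedge d\mu .
\]
Both terms are non-negative, and the first is positive where the second vanishes. By Gray's theorem it suffices to treat one value of $t$.

Choose a $1$-form $\sigma$ on $Y$ as follows.
\begin{itemize}
\item On each neck, $\sigma=s_1(r)\,d\theta_1+s_2(r)\,d\theta_2$, where $s_1'\geq0\geq s_2'$ and these derivatives are never both zero. We require $s_2=0$ near $r_v$ and $s_1=0$ near $r_w$.
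\item On $Y_v$, the form $\sigma$ is pulled back from the base, and $d\sigma>0$ outside a compact subset of $\Delta_v$.
\end{itemize}
Stokes' theorem gives no obstruction, since $d\sigma$ is unrestricted on that compact subset. Put $\lambda_\delta=\lambda+\delta\sigma$. There are $\kappa,\delta_0>0$ such that $\lambda_\delta\wedge d\lambda_\delta\geq\kappa\delta\,\mathrm{vol}$ for $0<\delta\leq\delta_0$. The Reeb field of $\lambda_\delta$ points along the fibers on $Y_v$, and along $-s_2'\partial_{\theta_1}+s_1'\partial_{\theta_2}$ on a neck.

Take a smooth section of $L_v^{-z_v}$ with $b_v$ simple positive zeros, equal to $x^{z_w}$ near each node and on the adjacent neck, and with no other zeros. The arguments of these sections agree with $z_w\theta_1+z_v\theta_2$ on the necks. Together they define an open book as in Theorem~\ref{thm:cnp}. The Reeb field of $\lambda_\delta$ is positively tangent to its binding and positively transverse to its pages. So $\ker\lambda_\delta$ is contactomorphic to $\xi$.

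Finally, for $\alpha=\lambda_\delta+\epsilon\mu$ we have
\[
\alpha\wedge d\alpha=\lambda_\delta\wedge d\lambda_\delta+\epsilon^2\mu\wedge d\mu+\epsilon\delta(\sigma\wedge d\mu+\mu\wedge d\sigma).
\]
There is an $\epsilon_0>0$ such that this is positive for $0\leq\epsilon\leq\epsilon_0$ and $0<\delta\leq\delta_0$. We have seen that it is positive for $\delta=0$ and $\epsilon>0$. Moving $(\epsilon,\delta)$ from $(0,\delta_0)$ to $(\epsilon_0,\delta_0)$ and then to $(\epsilon_0,0)$ joins $\lambda_{\delta_0}$ to $\lambda+\epsilon_0\mu$ through contact forms.
\end{proof}

\subsection{Cutting the link into blocks}

\begin{prop}\label{prop:cut}
The contact manifold $(Y,\xi)$ is obtained by gluing copies of $V_0$, $V_1$, $V_2$, cable blocks and pants blocks.
\end{prop}

\begin{proof}
Remove from $Y$ the solid tori lying over small disks around the $d_v$ extra zeros of each $\phi_v$. On the rest, $\mu$ is a contact form. We will cut $\ker\mu$ along finitely many standard tori. For small $t$ these tori are standard for $\ker(t\lambda+\mu)$ as well, and by Gray stability and Giroux flexibility they bound the same blocks.

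\emph{Old curves.} Here $n_v=1$. Away from the removed solid tori, $\ker\mu$ is the bundle of cooriented lines over the base. Cut the base into disks and pairs of pants, and mark every torus with the fiber. The pairs of pants give pants blocks.

Over the boundary of a disk containing $j\in\{0,1\}$ zeros, the dividing curves are parallel to $\{(j+1)\theta_1+\theta_2=0\}$. Here $\theta_1$ is the angle in the disk and $\theta_2$ is the angle in the fiber. Filling the solid torus over this disk along the fiber gives $S^3$, and the dividing slope is the framing $-(j+1)$ of the added unknot. The solid torus is tight for $\ker(t\lambda+\mu)$, because $\xi$ is Stein fillable. By (T1), it is $V_{j+1}$.

\emph{Strings of new curves.} Fix a singular point $o$ of $C$. Each blow-up over $o$ after the first takes place either at a smooth point of the union of the new curves, or at a double point of that union. Suppose that $E_u$ is created at a smooth point of $E_v$. We say that $E_u$, together with all the curves obtained by blowing up $E_u\cap E_v$ and the double points arising from it, forms a \emph{string} with \emph{parent} $E_v$. The first curve over $o$ forms a string by itself, without a parent. Every new curve lies in exactly one string.

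Choose coordinates $(x,y)$ at the center of the first blow-up of a string, with $E_v=\{y=0\}$ and with $\{x=0\}$ generic. For the first string, take both axes generic and put $n_v=1$ in what follows. The string is produced by toric blow-ups. So all its necks, including the one which leads to the parent, are identified with a thickening of a torus on which $|x|$ and $|y|$ are constant.

Let $m$ and $f$ be the classes of the circles on which $\arg x$ and $\arg y$ vary, respectively. The fiber of a curve in the string has the form $qm+pf$, and its number $n$ is $q+pn_v$. The curve adjacent to the parent has $q=1$. On each neck, $d\Theta$ takes the value $2\pi n$ on each of the two fibers. It therefore takes the values $2\pi$ on $m$ and $2\pi n_v$ on $f$.

By \eqref{eq:neck} and (T2), the necks of the string are layers and $m$ is admissible. We mark them with $m$. A neck between a new curve and an old curve is a layer for the same reason, and we mark it with the fiber of the old curve. This accounts for all the necks, since no two old curves meet.

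At the end of each string, remove a neighborhood of the fiber over the point where the string meets the strict transform of $\{x=0\}$. Its meridian is $m$, and when marked with $m$ it is a copy of $V_0$. For the first string, remove also a neighborhood of the fiber corresponding to $\{y=0\}$. It has meridian $f$ and dividing slope $m-f$. When marked with $m$ it is a copy of $V_1$.

\emph{New curves.} Let $E_v$ now be any new curve. What remains of $Y_v$ has two boundary tori along its own string. Its other boundary tori, which we call \emph{lateral}, lead to old curves or to strings with parent $E_v$. In either case the neighboring curve $E_w$ has $n_w=1+pn_v$ for some $p\geq0$, and the marked slope is $\partial_{\theta_1}-p\,\partial_{\theta_2}$. Put $\theta=\theta_2+p\theta_1$. Near a lateral torus, $\mu$ is a positive multiple of
\[
-\Re(e^{in_v\theta}dx).
\]
This form extends over the solid torus with coordinates $(x,\theta)$, whose meridian is the marked slope. The added solid torus is a standard neighborhood of a Legendrian fiber.

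After all the lateral tori have been filled in this way, we have a contact structure tangent to the fibers of a circle bundle over an annulus. This is a layer, and the added fibers are ruling curves, which we may place on distinct levels. Topologically, the fillings undo the blow-ups at the lateral points. So the two ends of the layer are identified as in the toric description, and carry the same marking $m$. Cutting between the levels exhibits what remained of $Y_v$ as a union of cable blocks, or as a layer if there are no lateral tori.

Absorbing all the layers into adjacent blocks completes the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Examples~\ref{ex:basic} and Lemmas~\ref{lem:cable} and~\ref{lem:pants}, every block in Proposition~\ref{prop:cut} is presented by a genus one word. By Corollary~\ref{cor:glue}, so is $(Y,\xi)$. Since $Y$ is closed, this word has no marked letters. It defines a genus one Lefschetz fibration inducing $\xi$ on the boundary of its total space $W$. It remains to identify $W$.

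The blocks over a singular point $o$ of $C$ are glued along a tree rooted at a copy of $V_1$, whose total space is $D^4$. Each further block in this tree has total space $S^1\times D^3$, attached along a neighborhood of $S^1\times\{\mathrm{pt}\}$. Such an attachment adds a collar. So these blocks together have total space $D^4$. Their union is the exterior of the link of $C$ in the boundary of a small ball $B_o\subset X$ around $o$, marked with its meridians.

Likewise, a block over a disk or a pair of pants $P$ in an old curve has total space diffeomorphic to $P\times D^2$. Filling it along its marked slopes gives $\partial(P\times D^2)$.

Now $X$ is the union of the balls $B_o$ and the pieces $P\times D^2$, glued along the solid tori which fill the marked slopes. By Corollary~\ref{cor:glue}, $W$ is glued in the same way from $4$-dimensional $1$-handlebodies with the same boundaries. Every diffeomorphism between the boundaries of such handlebodies extends over them \cite{Cerf,LaP}. Hence $W$ is diffeomorphic to $X$.
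\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Suppose that the singularity is rational with reduced fundamental cycle. Then its minimal resolution is a plumbing tree of spheres to which \cite{GM} applies, and the resulting planar fibration induces $\xi$; see the introduction of \cite{GGP}. In all other cases $\xi$ has no planar open book, by \cite[Theorem 1.2]{GGP}, and Theorem~\ref{thm:main} gives a fibration of genus one.
\end{proof}

\section{Appendix: moving marked letters}

Here we prove Lemma~\ref{lem:align}. Let $\Sigma$ have genus one, and fix a boundary component $\partial_0$. By an \emph{arc} we mean a non-separating properly embedded arc with both ends on $\partial_0$, up to isotopies in which the ends may slide. Two arcs are \emph{adjacent} if they have disjoint representatives whose ends alternate along $\partial_0$.

\begin{lem}\label{lem:arcs}
Any two arcs are joined by a chain of adjacent arcs.
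\end{lem}

\begin{proof}
We use Putman's argument \cite{Pu}. The mapping class group acts transitively on arcs. It is generated by the boundary twists and the twists about curves $a,b_1,\dots,b_n$, where the $b_i$ are parallel in the capped-off torus, are separated by the holes, and meet $a$ once \cite{Ge}. Let $\alpha$ be an arc which meets $a$ once and misses the $b_i$. Every generator other than $\tau_a$ fixes $\alpha$.

The arc $\tau_a^{\pm1}(\alpha)$ can be drawn starting on one side of $\alpha$, going around $a$, and ending on the other side. So it is adjacent to $\alpha$. The connected component of $\alpha$ is therefore invariant under the whole group, and contains every arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
We first describe a way of replacing a marked letter $v$. Attach a $1$-handle with both feet on the same boundary component, which does not change the genus. Let $v'$ be a curve which runs once over this handle and meets $v$ once. One of the two smoothings $c$ of $v\cup v'$ satisfies $\tau_c^\eta(v)=v'$, and it also runs once over the handle. Insert $c$ after $v$ by (M4), and apply (M3). The effect is to replace $\underline v$ by $(c,\underline v')$. We call this a \emph{transfer}. If $v'$ is given the orientation of $\tau_c^\eta(v)$, the sign of the intersection number $v\cdot v'$ depends only on $\eta$.

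Suppose now that $w$ immediately follows $v$. Let $D$ be a collar of $\partial_0$ which misses all the letters. We will attach all the new handles to $D$, so that $D$ remains a disk with at least one hole.

Choose an arc $\alpha_0$ in $\Sigma-D$ which meets $v$ once. By Lemma~\ref{lem:arcs} there is a chain of adjacent arcs $\alpha_0,\dots,\alpha_j$ with $\alpha_j$ disjoint from $w$. Close up $\alpha_0$ by a path in $D$ which crosses a hole on a new handle, and transfer $v$ to the resulting curve $v_0$.

Suppose that $v_i$ consists of $\alpha_i$ and a path in $D$. The ends of $\alpha_{i+1}$ lie on opposite sides of this path. So they can be joined in $D$ by a path which meets it once and crosses a hole on a new handle. This gives a curve $v_{i+1}$ meeting $v_i$ once, to which we transfer $v_i$.

At the end, $v_j$ is disjoint from $w$ and still immediately precedes it in the word. The last handle leaves a hole on each side of $v_j$. So both regions between $v_j$ and $w$ contain boundary components, and (M2) applies.

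We can also prolong the chain by two steps $\alpha_j,\alpha_{j+1},\alpha_j$. Since $v_j\cdot v_{j+1}=v_{j+1}\cdot v_{j+2}$, this reverses the homology class of the final curve in the capped-off torus. So either relative orientation can be achieved.

In general, use (M1) to make $v$ precede $w$, and move $v$ towards $w$ one letter at a time. It passes a twisted letter by (M3). It passes a marked letter by the argument just given, followed by (M2). All the inserted letters come before $v$, so the number of letters between $v$ and $w$ decreases at each step. When none is left, we apply the argument to $v$ and $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001), 319--334.

\bibitem{Av} R. Avdek, \emph{Contact surgery and supporting open books}, Algebr. Geom. Topol. 13 (2013), 1613--1660.

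\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).

\bibitem{BO} M. Bhupal and B. Ozbagci, \emph{The Gompf $\theta$-invariant of canonical contact structures via Legendrian surgery}, arXiv:2605.21152.

\bibitem{BdO} F. Bogomolov and B. de Oliveira, \emph{Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. 207 (1997).

\bibitem{BW} V. Brejevs and A. Wand, \emph{Stein-fillable open books of genus one that do not admit positive factorisations}, Math. Res. Lett. 30 (2023).

\bibitem{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact $3$-manifolds}, Topology 45 (2006).

\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

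\bibitem{CP} H. Choi and J. Park, \emph{A Lefschetz fibration on minimal symplectic fillings of a quotient surface singularity}, arXiv:1802.03304.

\bibitem{EO} J. Etnyre and B. Ozbagci, \emph{Open books and plumbings}, Int. Math. Res. Not. (2006).

\bibitem{GM} D. Gay and T. Mark, \emph{Convex plumbings and Lefschetz fibrations}, J. Symplectic Geom. 11 (2013).

\bibitem{GS} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).

\bibitem{Ge} S. Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001).

\bibitem{GGP} P. Ghiggini, M. Golla and O. Plamenevskaya, \emph{Surface singularities and planar contact structures}, arXiv:1708.04108.

\bibitem{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem{Gi2} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

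\bibitem{Gi3} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem{HK} P. Hacking and A. Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, Geom. Topol. 26 (2022).

\bibitem{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{LaP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).

\bibitem{LP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. 143 (2001).

\bibitem{OS} M. Orbegozo Rodriguez and E. Stenhede, \emph{The support genus does not increase under contact connected sum}, arXiv:2607.19892.

\bibitem{Oz} B. Ozbagci, \emph{Genus one Lefschetz fibrations on disk cotangent bundles of surfaces}.

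\bibitem{PP} P. Popescu-Pampu, \emph{Numerically Gorenstein surface singularities are homeomorphic to Gorenstein ones}, Duke Math. J. 159 (2011).

\bibitem{Pu} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008).

\bibitem{Wand} A. Wand, \emph{Factorizations of diffeomorphisms of compact surfaces with boundary}, Geom. Topol. 19 (2015).

\bibitem{Wendl} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010).

\bibitem{Seif} \emph{From the bundle of cooriented lines to unexpected genus-one open books on Seifert fibered contact manifolds}, arXiv:2612.11957.

\bibitem{Torus} \emph{On the support genus of Legendrian positive torus knots}, arXiv:2612.32599.

\end{thebibliography}

\end{document}
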